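\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[On the Grechkoseeva--Vasil'ev theorem]{A short proof of the
Grechkoseeva--Vasil'ev theorem on groups isospectral to simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are isospectral if the same numbers occur as orders of
their elements. Grechkoseeva and Vasil'ev finished the proof of Mazurov's
conjecture on groups isospectral to simple groups by determining which
groups of Lie type in the defining characteristic can be composition factors
of a group isospectral to a simple symplectic or orthogonal group. We give a
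simpler proof of their result, with the same hypotheses and conclusion. In
every case the primes other than the characteristic are controlled by one
elementary lemma on Frobenius subgroups. The Hall--Higman theorem, modular
representations in characteristic $2$ and centralizers of field
automorphisms are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

The orders of the elements of a finite group $G$ form its \emph{spectrum}
$\omega(G)$, and groups with equal spectra are called \emph{isospectral}. A
nonabelian simple group $L$ is \emph{almost recognizable} if
$\omega(G)=\omega(L)$ forces $L\leqslant G\leqslant\Aut L$ up to isomorphism.
In 2007 Mazurov conjectured that this property is shared by all alternating
groups of large degree and all groups of Lie type of large rank.
Grechkoseeva and Vasil'ev \cite{GV} settled the conjecture in the following
form. Simple groups are named as in the Atlas.

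\begin{theorem}\label{t:main}
The following nonabelian simple groups are almost recognizable:
\begin{enumerate}
\item the sporadic groups except $J_2$;
\item the alternating groups except $A_6$ and $A_{10}$;
\item the exceptional groups of Lie type except ${}^3D_4(2)$;
\item $L_n(q)$ with $n\geqslant45$ or with $q$ even;
\item $U_n(q)$ with $n\geqslant45$ or with $q$ even, except $U_4(2)$ and
$U_5(2)$;
\item $S_{2n}(q)$ and $O_{2n+1}(q)$ with $n\geqslant28$ for odd $q$ and
$n\geqslant20$ for even $q$;
\item $O^+_{2n}(q)$ with $n\geqslant31$ for odd $q$ and $n\geqslant20$ for
even $q$;
\item $O^-_{2n}(q)$ with $n\geqslant30$ for odd $q$ and $n\geqslant20$ for
even $q$.
\end{enumerate}
Hence each of them is isospectral to only finitely many finite groups, up to
isomorphism.
\end{theorem}

Items (i)--(v) predate \cite{GV} and are quoted there, as they are here. They
come from \cite{MS}, \cite{Gor}, \cite{VS}, \cite[Theorem~1]{Vas} and, for
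linear and unitary groups in characteristic $2$, from the papers cited after
Theorem~1 in \cite{GV}. The step taken in \cite{GV} is the next theorem, and
it is this step that we simplify.

\begin{theorem}\label{t:quasi}
Let $L$ be a simple group over a field of order $q$ and characteristic $p$
from the following list: $S_{2n}(q)$ with $n\geqslant2$ and
$(n,q)\ne(2,2),(2,3)$; $O_{2n+1}(q)$ with $n\geqslant3$; $O^\pm_{2n}(q)$ with
$n\geqslant4$. Let $G$ be a finite group isospectral to $L$ that has a
nonabelian composition factor $S$ of Lie type in characteristic $p$. If
$S\not\simeq L$, then one of the following holds:
\begin{enumerate}
\item $L=S_4(q)$, $S=L_2(q^2)$, and $q$ is not an odd power of $3$;
\item $L\in\{S_8(q),O_9(q)\}$ and $S=O^-_8(q)$;
\item $\{L,G\}=\{S_6(2),O^+_8(2)\}$;
\item $\{L,G\}=\{O_7(3),O^+_8(3)\}$.
\end{enumerate}
\end{theorem}

Items (vi)--(viii) of Theorem~\ref{t:main} follow from it as in \cite{GV}.
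Let $L$ be one of these groups and let $\omega(G)=\omega(L)$. By
\cite[Theorem~2 and Proposition~6]{Vas}, the only nonabelian composition
factor $S$ of $G$ is a symplectic or orthogonal group in the characteristic
of $L$. So $S\simeq L$ by Theorem~\ref{t:quasi}. By
\cite[Theorem~1.1]{Gr15}, no extension of a nontrivial finite group by $L$ is
isospectral to $L$. Thus the soluble radical of $G$ is trivial and
$L\leqslant G\leqslant\Aut L$.

The recognition problem has since been solved for all simple groups
\cite{GSV}, and Theorem~\ref{t:quasi} is one of the inputs to the solution.
It is also an input to the theorem of \cite{YGV} on the nilpotency of the
soluble radical, so that theorem cannot be used to shorten its proof. We know
of no earlier proof of Theorem~\ref{t:quasi} other than the original one.

We start from the same point as \cite{GV}, the list of candidates for $S$
found in \cite{VGM,Sta}. It leaves four series of pairs $(L,S)$. In \cite{GV}
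two of them are removed by means of a normal $r$-series of the soluble
radical $K$ and restrictions on $K$ coming from cocliques of the prime graph.
For the other two, the equality $K=1$ is derived from the results of
\cite{Gr15} on covers, the Hall--Higman theorem and, in characteristic $2$,
Suprunenko's theorem on minimal polynomials of unipotent elements. Each of
these two series then needs its own analysis of outer automorphisms.

Our proof of Theorem~\ref{t:quasi} uses none of these tools. A single lemma
(Lemma~\ref{l:key}) serves all four series. In the two harder ones we apply it
to a Frobenius subgroup of $S$ whose complement has order \emph{maximal under
divisibility} among the $p'$-orders in $L$. This shows at once that $K$ is a
$p$-group. For $L=O_8^+(q)$ nothing more about $K$ is needed, because the
element order that separates $L$ from $S$ is prime to $p$. Outer
automorphisms are handled by one comparison of eigenvalues
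(Lemma~\ref{l:aut}).

Several ingredients are borrowed. Lemma~\ref{l:frob} is the classical fact
behind Mazurov's lemma \cite[Lemma~1]{M97}. The passage to the centre of a
Sylow $p$-subgroup in Lemma~\ref{l:key} is taken from \cite[Lemma~3.4]{GV},
which deals with complements of prime order; a related argument is
\cite[Lemma~2.9]{GVZ}. Frobenius subgroups like those of
Lemma~\ref{l:subgroups} are used in \cite{Gr11}. Lemma~\ref{l:fixed} is due to
Suprunenko and Zalesskii \cite{SZ} and is applied for the same purpose in
\cite{Gr15}; we include its short derivation from the theorems of Steinberg
and Premet. The numbers in Lemma~\ref{l:diff} are, up to small changes, those
chosen in \cite{GV}.

\section{Preliminaries}

Round and square brackets denote greatest common divisors and least common
multiples. We write $\pi(a)$ for the set of primes dividing $a$, and $\pi(H)$
for $\pi(|H|)$. Distinct primes $t$ and $w$ are \emph{adjacent} in $H$ if
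$tw\in\omega(H)$. Throughout, $p$ is a prime, $q=p^m$ and $d=(2,q-1)$. For
even $q$ we identify $O_{2n+1}(q)=SO_{2n+1}(q)$ with $S_{2n}(q)$. Standard
facts about classical groups can be found in \cite[Chapter~2]{KL}.

If $i\geqslant3$ and $q^i\ne64$, then Zsigmondy's theorem \cite{Zs} provides a
prime $r_i$ modulo which $p$ has order $im$. For $q=4$ we also put $r_3=7$.
The remaining case $q=2$, $i=6$ will not occur. The order of $q$ modulo $r_i$
is $i$, so
\begin{equation}\label{e:zs}
r_i\mid q^j-1\iff i\mid j,\qquad
r_i\mid q^j+1\iff 2j/i\text{ is an odd integer}.
\end{equation}
Moreover $r_i\equiv1\pmod{im}$, whence $r_i>3$ and $r_i>m$. Therefore $r_i$
does not divide $|\Out S|$ for any simple symplectic or orthogonal group $S$
over $\F_q$.

\begin{lemma}[{\cite[Proposition~1(i)]{Vas}}]\label{l:structure}
Let $L$ be a simple group of Lie type different from $L_3(3)$, $U_3(3)$ and
$S_4(3)$. If $G$ is a finite group isospectral to $L$ and $K$ is its soluble
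radical, then $S\leqslant G/K\leqslant\Aut S$ for a nonabelian simple group
$S$.
\end{lemma}

By a \emph{$(p,c)$-group} we mean a Frobenius group $U\rtimes\langle g\rangle$
whose kernel $U$ is an abelian $p$-group and whose complement
$\langle g\rangle$ has order $c$.

\begin{lemma}\label{l:frob}
Let a $(p,c)$-group $U\rtimes\langle g\rangle$ act on a finite-dimensional
vector space over a field of characteristic other than $p$. If $U$ acts
nontrivially, then the minimal polynomial of $g$ is $x^c-1$.
\end{lemma}

\begin{proof}
After extending the field, we find an eigenvector $v$ of $U$ affording a
character $\chi\ne1$. If $g^j\ne1$, then $[U,g^j]=U$, so $g^j$ does not fix
$\chi$. Thus $v,vg,\dots,vg^{c-1}$ afford distinct characters of $U$ and are
linearly independent.
\end{proof}

\begin{lemma}\label{l:key}
Let $K$ be a normal subgroup of a finite group $H$ such that $S=H/K$ is a
nonabelian simple group containing a $(p,c)$-group. Let
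$r\in\pi(K)\setminus\{p\}$. Suppose that for each $t\in\{p,r\}$ some prime
$w\in\pi(S)\setminus\{t\}$ is not adjacent to $t$ in $H$. Then
$\ell c\in\omega(H)$ for some prime $\ell$ dividing $rc$.
\end{lemma}

\begin{proof}
By the Frattini argument we may replace $H$ with the normalizer of a Sylow
$r$-subgroup of $K$. Then $K$ contains an elementary abelian $r$-subgroup
$V\ne1$ that is normal in $H$. Let $P$ be a Sylow $p$-subgroup of $K$. The
group $N=N_H(P)$ maps onto $S$.

Let $U$ be the kernel of the given $(p,c)$-group, and let $T$ be a Sylow
$p$-subgroup of the preimage of $U$ in $N$. Then $T\cap K=P$, and we identify
$T/P$ with $U$. By the Frattini argument again, some $g\in N_N(T)$ maps to a
generator of the complement, and we may take $g$ to be a $\pi(c)$-element. If
$|g|>c$, we are done. So let $|g|=c$. Then $F=T\langle g\rangle/P$ is a
$(p,c)$-group with kernel $U$.

It suffices to show that the operator $\sigma=1+g+\dots+g^{c-1}$ is nonzero on
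$V$. Indeed, if $v\sigma\ne0$, then $(gv)^c=v\sigma$ has order $r$. Since the
image of $gv$ in $S$ has order $c$, it follows that $|gv|=rc$.

Put $A=V$ and $t=r$ if $P$ centralizes $V$. Otherwise put $A=Z(P/C_P(V))$ and
$t=p$. In both cases $A$ is a nontrivial $t$-group, and it is a section of
$K$ normalized by $N$ and centralized by $P$. So $F$ acts on $A$. The kernel
$U$ acts nontrivially. For otherwise the normal subgroup $C_N(A)$ of $N$
contains $T$ and hence maps onto $S$, which makes $t$ adjacent to every other
prime of $\pi(S)$.

If $A=V$, then $\sigma\ne0$ by Lemma~\ref{l:frob}. In the second case $A$ is
an abelian $p$-group acting faithfully on $V$. Write
$V\otimes\overline{\F}_r=\bigoplus_{\chi\in X}V_\chi$, where the $V_\chi$ are
the nonzero eigenspaces of $A$. The group $F$ permutes $X$. As $X$ generates
the character group of $A$, the action of $U$ on $X$ is nontrivial. By
Lemma~\ref{l:frob}, a primitive $c$th root of unity is an eigenvalue of $g$ on
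the permutation module $\mathbb{C}X$. Hence $g$ has a cycle of length $c$ on
$X$. If $\chi$ belongs to this cycle and $0\ne v\in V_\chi$, then
$v,vg,\dots,vg^{c-1}$ lie in different eigenspaces, and again $\sigma\ne0$.
\end{proof}

\begin{lemma}\label{l:subgroups}
A simple symplectic or orthogonal group $S$ over $\F_q$ contains a
$(p,c)$-group in each of the following cases:
\begin{enumerate}
\item $c>1$ is an odd divisor of $q^k-1$, where $k\geqslant3$ is odd and does
not exceed the Witt index of the natural module;
\item $S=O_{2n+1}(q)$, $n\geqslant3$, $q^n\equiv1\pmod4$ and
$c=[q^{n-1}+1,q-1]$;
\item $S=O_7(q)$, $q$ is odd and $c=q^2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Frobenius group has trivial centre, so factoring out scalars does no harm.

(i) We may work in $Sp_{2k}(q)$ or $\Omega^+_{2k}(q)$, inside the stabilizer
of a maximal totally singular subspace. Its unipotent radical $U$ is the group
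of symmetric or alternating $k\times k$ matrices, and its Levi factor contains
all elements of odd order of $GL_k(q)$. Let $C$ be the subgroup of order $c$
in $\F_{q^k}^*\leqslant GL_k(q)$. The eigenvalues of $x\in C$ on $U$ have the
form $x^{q^i+q^j}$. If one of them is $1$, then some power of the map
$y\mapsto y^q$ inverts $x$. Applying this power $k$ times gives $x=x^{-1}$,
so $x=1$. Thus $UC$ is a $(p,c)$-group.

(ii) The natural module has a subspace $\langle e,f\rangle\perp W$, where
$(e,f)$ is a hyperbolic pair and $W$ is of minus type and dimension $2n-2$.
Identify $W$ with $\F_{q^{2n-2}}$ so that multiplication by an element $\mu$
of order $q^{n-1}+1$ lies in $SO(W)\setminus\Omega(W)$. Let $\lambda$ generate
$\F_q^*$. Let $g$ send $e$ to $\lambda e$ and $f$ to $\lambda^{-1}f$, act as
$\mu$ on $W$, and fix the orthogonal complement. Then $|g|=c$. Also $g\in S$,
because both of its components have nonsquare spinor norm.

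The Siegel transformations $\rho_{e,y}$ with $y\in W$ form a subgroup
$U\simeq W$ of $S$, and $g$ acts on it as multiplication by $\lambda\mu$. We
have $(q-1,q^{n-1}+1)=2$, and one of these two numbers is divisible by $4$
since $q^n\equiv1\pmod4$. Hence $\lambda\mu$ has order $c$, and
$U\langle g\rangle$ is a $(p,c)$-group.

(iii) Use the embeddings
$\F_{q^2}\rtimes\F_{q^2}^*<GL_3(q)<SL_4(q)$ and
$SL_4(q)/\{\pm1\}\simeq\Omega_6^+(q)<S$.
\end{proof}

\begin{lemma}\label{l:fixed}
Let $q$ be odd, $n\geqslant3$ and $S=O_{2n+1}(q)$. Then every $p'$-element of
the subgroup $SL_n(q)$ of a Levi factor of $S$ fixes a nonzero vector in every
nonzero finite $\F_pS$-module.
\end{lemma}

\begin{proof}
It is enough to find the eigenvalue $1$ on an irreducible
$\overline{\F}_pS$-module $V$. By Steinberg's theorems \cite{St}, $V$ is
obtained by restriction from a module $\bigotimes_{i<m}L(\lambda_i)^{(p^i)}$
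for $Spin_{2n+1}(\overline{\F}_p)$ with $p$-restricted highest weights
$\lambda_i$. Since $p$ is odd, Premet's theorem \cite{Pr} says that every
dominant weight $\nu\leqslant\lambda_i$ is a weight of $L(\lambda_i)$. The
minimal dominant weights in type $B_n$ are $0$ and the spin weight $\varpi_n$.
So some multiple of $\varpi_n$ is a weight of $V$. It is trivial on the
diagonal torus of the subgroup $SL_n(\overline{\F}_p)$ given by the first
$n-1$ simple roots, and every semisimple element of that subgroup is conjugate
into this torus.
\end{proof}

\begin{lemma}\label{l:aut}
Let $S=O_{2n+1}(q)$, where $n\geqslant3$ and $q>2$. If the order of
$g\in\Aut S$ is divisible by $r_{2n-2}$, then $g\in SO_{2n+1}(q)$.
\end{lemma}

\begin{proof}
Write $g=x\varphi^i$, where $x\in SO_{2n+1}(q)$, $0\leqslant i<m$ and
$\varphi$ raises matrix entries to the power $p$. Let $y$ be a power of $g$ of
order $r=r_{2n-2}$. Then $y\in S$. The eigenvalues of $y$ other than $1$ fall
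into orbits of length $2n-2$ under $\zeta\mapsto\zeta^q$, and there is only
one orbit since $2(2n-2)>2n+1$. As $y^g=y$, this orbit is also stable under
$\zeta\mapsto\zeta^{p^i}$. Hence $p^i\equiv p^{mj}\pmod r$ for some $j$. The
order of $p$ modulo $r$ is divisible by $m$, so $m\mid i$ and $i=0$.
\end{proof}

It remains to record what we need about spectra. A \emph{torus number of
degree $n$} is an expression
$$[q^{n_1}-\varepsilon_1,\dots,q^{n_s}-\varepsilon_s],\qquad
n_i>0,\quad n_1+\dots+n_s=n,\quad\varepsilon_i=\pm1.$$
Its \emph{entries} are the numbers $q^{n_i}-\varepsilon_i$, of degrees $n_i$,
and its \emph{sign} is $\varepsilon_1\cdots\varepsilon_s$. The next lemma is
part of Buturlakin's description of the spectra \cite{But} (see also
\cite[Lemma~2.3]{Gr16}); the last sentence of (iii) is contained in
\cite[Proposition~3.1]{VV}. We use it together with \eqref{e:zs}, often
without mention.

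\begin{lemma}\label{l:spectra}
Let $b$ be a positive integer prime to $p$.
\begin{enumerate}
\item Let $L$ be $S_{2n}(q)$ or $O_{2n+1}(q)$, $n\geqslant3$. Then
$b\in\omega(L)$ if and only if $b$ divides $(q^n\pm1)/d$ or a torus number of
degree $n$ with at least two entries.
\item Let $n\geqslant3$. Then $pb\in\omega(S_{2n}(q))$ if and only if $b$
divides a torus number of degree $n-1$. Also $pb\in\omega(O_{2n+1}(q))$ if and
only if $b$ divides $(q^{n-1}\pm1)/d$ or a torus number of degree $n-1$ with
at least two entries.
\item Let $L=O^\varepsilon_{2n}(q)$, $n\geqslant4$. If $b\in\omega(L)$, then
$b$ divides a torus number of degree $n$ and sign $\varepsilon$, and the
converse holds for odd $b$. For even $n$, the prime $p$ is adjacent in $L$ to
neither $r_{n-1}$ nor $r_{2n-2}$.
\item Let $L=O_8^+(q)$. Then $b\in\omega(L)$ if and only if $b$ divides
$(q^4-1)/d^2$, $(q^3\pm1)/d$ or $q^2-1$. If $pb\in\omega(L)$, then $b$ divides
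$(q^2\pm1)/d$.
\end{enumerate}
\end{lemma}

For $n\geqslant5$ put
$$a_n=\begin{cases}
r_n&\text{if $n$ is odd},\\
r_{n-2}\,r_{n+2}&\text{if $n$ is even and $(n,q)\ne(8,2)$},\\
r_3\,r_5&\text{if $(n,q)=(8,2)$}.
\end{cases}$$

\begin{lemma}\label{l:diff}
\begin{enumerate}
\item If $q$ is odd and $n\geqslant3$, then $p(q^{n-1}+1)$ is an element order
of $S_{2n}(q)$ but not of $O_{2n+1}(q)$. For $n=3$ it is not an element order
of $O_8^+(q)$ either.
\item If $q>3$, then $(q^4-1)/d^2$ is an element order of $O_8^+(q)$ but not
of $S_6(q)$ or $O_7(q)$.
\item If $n\geqslant5$, then $a_n$ is an element order of $S_{2n}(q)$,
$O_{2n+1}(q)$ and $O^+_{2n}(q)$, but not of $O^-_{2n}(q)$, $S_{2n-2}(q)$ or
$O_{2n-1}(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{l:spectra}(ii),(iv), noting that $r_{2n-2}$ divides no
entry of degree less than $n-1$.

(ii) An order of a $p'$-element of $S_6(q)$ or $O_7(q)$ that is divisible by
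$r_4$ divides $[q^2+1,q\pm1]=(q^2+1)(q\pm1)/d$. This is less than
$(q^4-1)/d^2$ when $q>3$.

(iii) In the three cases of the definition, $a_n$ divides
$$q^n-1,\qquad[q^{n/2+1}+1,\,q^{n/2-1}+1],\qquad[q^5-1,\,q^3-1]$$
respectively. These torus numbers have degree $n$ and sign $+$. It suffices to
check that $a_n$ divides no other torus number of degree at most $n$. In the
second case $r_{n+2}$ forces the entry $q^{n/2+1}+1$. This entry is congruent
to $1-q^2\not\equiv0$ modulo $r_{n-2}$, so $r_{n-2}$ forces the entry
$q^{n/2-1}+1$. The other two cases are immediate from \eqref{e:zs}.
\end{proof}

\section{Proof of Theorem \ref{t:quasi}}

Let $L$, $G$ and $S$ be as in Theorem~\ref{t:quasi}, with $S\not\simeq L$. By
Lemma~\ref{l:structure} we have $S\leqslant G/K\leqslant\Aut S$, where $K$ is
the soluble radical of $G$. Let $H$ be the preimage of $S$ in $G$. The earlier
results on this situation are as follows.

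\begin{lemma}[{\cite[Theorem~3]{VGM}, \cite[Theorem~1]{Sta}}]\label{l:known}
One of the following holds:
\begin{enumerate}
\item $L=S_4(q)$ and $S=L_2(q^2)$;
\item $L,S\in\{S_6(q),O_7(q),O_8^+(q)\}$;
\item $L,S\in\{S_{2n}(q),O_{2n+1}(q),O^-_{2n}(q)\}$ with $n\geqslant4$;
\item $L=O^+_{2n}(q)$ and $S\in\{S_{2n-2}(q),O_{2n-1}(q)\}$ with
$n\geqslant6$ even.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{M02,ShT}]\label{l:small}
If $L=S_6(3)$, or $L=S_4(3^{2k+1})$ with $k\geqslant1$, then every finite
group isospectral to $L$ is isomorphic to $L$. If $L$ belongs to one of the
pairs $\{S_6(2),O_8^+(2)\}$ and $\{O_7(3),O_8^+(3)\}$, then every finite group
isospectral to $L$ belongs to the same pair.
\end{lemma}

Lemma~\ref{l:small} gives the conclusion of the theorem in case (i) of
Lemma~\ref{l:known}, and in case (ii) when $q\leqslant3$. For the rest we use
the inclusion $\omega(S)\subseteq\omega(L)$. In case (ii) with $q>3$,
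Lemma~\ref{l:diff}(i),(ii) leaves only $S=O_7(q)$. In case (iii) we have
$L\ne O^-_{2n}(q)$, since otherwise $\omega(S)\setminus\omega(L)$ contains
$a_n$ for $n\geqslant5$ and $pr_3$ for $n=4$. For odd $q$,
Lemma~\ref{l:diff}(i) also rules out $(L,S)=(O_{2n+1}(q),S_{2n}(q))$. The
pairs with $S=O_8^-(q)$ are allowed by the theorem. So we have to exclude four
cases:
\begin{itemize}
\item[(A)] $L=S_{2n}(q)$, $S=O_{2n+1}(q)$, where $q$ is odd and
$n\geqslant3$;
\item[(B)] $L=O_8^+(q)$, $S=O_7(q)$, where $q>3$;
\item[(C)] $L\in\{S_{2n}(q),O_{2n+1}(q)\}$, $S=O^-_{2n}(q)$, where
$n\geqslant5$;
\item[(D)] $L=O^+_{2n}(q)$, $S\in\{S_{2n-2}(q),O_{2n-1}(q)\}$, where
$n\geqslant6$ is even.
\end{itemize}

\begin{lemma}\label{l:CD}
Cases {\rm(C)} and {\rm(D)} are impossible.
\end{lemma}

\begin{proof}
We have $a_n\in\omega(G)\setminus\omega(S)$, and $a_n$ is prime to $|\Out S|$.
Hence some prime $r\in\pi(a_n)$ divides $|K|$.

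Let $k$ be the largest odd integer less than $n$, let $s=r_k$, and let $c$ be
the $s$-part of $q^k-1$. By Lemma~\ref{l:subgroups}(i), $S$ contains a
$(p,c)$-group. As $k$ is odd and $2k>n$, the only entry of degree at most $n$
divisible by $s$ is $q^k-1$. Therefore $sc\notin\omega(L)$. By \eqref{e:zs},
$r$ divides neither $q^k-1$ nor an entry of degree at most $n-k$. Therefore
$r\ne s$ and $rs\notin\omega(L)$.

Finally, $p$ is not adjacent in $L$ to $r_{2n}\in\pi(S)$ in case (C), nor to
$r_{2n-2}\in\pi(S)$ in case (D). So Lemma~\ref{l:key} applies to $H$ and
yields $sc\in\omega(L)$ or $rc\in\omega(L)$, a contradiction.
\end{proof}

From now on (A) or (B) holds. Thus $S=O_{2n+1}(q)$, where we put $n=3$ in case
(B). Lemma~\ref{l:spectra} shows that for every $b\in\omega(L)$,
\begin{equation}\label{e:ends}
r_{2n}\mid b\ \Rightarrow\ b\mid\frac{q^n+1}{d};\qquad
r_n\mid b,\ n\text{ odd}\ \Rightarrow\ b\mid\frac{q^n-1}{d}.
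\end{equation}

\begin{lemma}\label{l:pgroup}
$K$ is a $p$-group.
\end{lemma}

\begin{proof}
We first check the adjacency hypothesis of Lemma~\ref{l:key} for all primes
$t$. If $n$ is odd, then by \eqref{e:ends} no prime is equal or adjacent in
$L$ to both $r_{2n}$ and $r_n$. If $n$ is even, the same is true of $r_{2n}$
and $r_{2n-2}$. Indeed, a prime equal or adjacent to $r_{2n-2}$ divides
$p(q^{n-1}+1)(q-1)$, which is prime to the odd number $(q^n+1)/2$. All these
primes $r_i$ lie in $\pi(S)$, so the hypothesis holds.

Now put
$$c=\begin{cases}
(q^n-1)/2&\text{in case (A) if }q^n\equiv3\pmod4,\\
[q^{n-1}+1,q-1]&\text{in case (A) if }q^n\equiv1\pmod4,\\
q^3-1&\text{in case (B) if $q$ is even},\\
q^2-1&\text{in case (B) if $q$ is odd}.
\end{cases}$$
By Lemma~\ref{l:subgroups}, $S$ contains a $(p,c)$-group. We claim that if
$b\in\omega(L)$ is prime to $p$ and divisible by $c$, then $b=c$.

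In the first and third lines $n$ is odd and this follows from \eqref{e:ends}.
In the fourth line it holds because $q^2-1$ divides neither $(q^4-1)/4$ nor
$(q^3\pm1)/2$. In the second line $r_{2n-2}\mid b$, so $b$ divides $c$ or
$[q^{n-1}+1,q+1]$. For even $n$ the latter number is $q^{n-1}+1$, a divisor of
$c$. For odd $n$ we have $q\equiv1\pmod4$, so it is not divisible by $4$,
whereas $c$ is. This proves the claim.

By the claim, $\ell c\notin\omega(H)$ for every prime $\ell\ne p$.
Lemma~\ref{l:key} now shows that no prime other than $p$ divides $|K|$.
\end{proof}

\begin{lemma}\label{l:trivial}
In case {\rm(A)} we have $K=1$.
\end{lemma}

\begin{proof}
Otherwise $\Omega_1(Z(K))$ is a nonzero $\F_pS$-module. The group $SL_n(q)$
has an element of order $b=(q^n-1)/(q-1)$. This element lifts to an element of
the same order in $H$, so $pb\in\omega(L)$ by Lemma~\ref{l:fixed}. Hence $b$
divides a torus number of degree $n-1$. But $b>q^{n-1}+1$, so this torus
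number has $s\geqslant2$ entries. They are all even, and
$(q^j+1)/2\leqslant2q^j/3$ for $j\geqslant1$. Thus
$b\leqslant2(2/3)^sq^{n-1}<q^{n-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{l:AB}
Cases {\rm(A)} and {\rm(B)} are impossible.
\end{lemma}

\begin{proof}
Put $a=p(q^{n-1}+1)$ in case (A) and $a=(q^4-1)/d^2$ in case (B). Then
$r_{2n-2}\mid a$, and $a\in\omega(G)\setminus\omega(S)$ by
Lemma~\ref{l:diff}. By Lemmas~\ref{l:pgroup} and~\ref{l:trivial}, $a$ is prime
to $|K|$. So $G/K$ has an element of order $a$. It lies in
$SO_{2n+1}(q)\setminus S$ by Lemma~\ref{l:aut}. Since $|SO_{2n+1}(q):S|=d$, it
follows that $q$ is odd and $SO_{2n+1}(q)\leqslant G/K$. But $SO_{2n+1}(q)$
has an element of order $q^n+1$, contrary to \eqref{e:ends}.
\end{proof}

Lemmas~\ref{l:CD} and~\ref{l:AB} exclude all four cases. This proves
Theorem~\ref{t:quasi}, and with it Theorem~\ref{t:main}.

\end{document}
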